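\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\mbZ}{\mathbb Z}
\newcommand{\mbR}{\mathbb R}
\newcommand{\mbC}{\mathbb C}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\og}{\overline g}
\def\d{{\partial}}
\newcommand{\eps}{\varepsilon}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Coef}{Coef}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Theta integrals and the extended noncommutative KdV hierarchy]{Quadratic theta integrals with descendants and the extended noncommutative KdV hierarchy}
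\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find closed formulas, in every genus and for any number of marked points, for the intersection numbers of $\lambda_g$ with arbitrary powers of two of Hain's theta classes and an arbitrary monomial in the psi classes. We use them to determine the whole double ramification hierarchy of the infinite rank partial cohomological field theory $\exp(\mu^2\Theta)$. Buryak and Rossi identified the flows attached to the unit with the KdV hierarchy on a Moyal torus. We give Lax equations for all the flows, and we show that the generating series of all the Hamiltonian densities is the heat trace of the Lax operator perturbed by a linear function of the space variables.
\end{abstract}


\maketitle

\tableofcontents

\section{Introduction}

The exponential $\exp(\mu^2\Theta)$ of Hain's theta class \cite{Hai13} is a partial cohomological field theory (CohFT) whose phase space has a basis indexed by the integers. Its double ramification (DR) hierarchy \cite{Bur15,BDGR18} therefore has a Hamiltonian density $g_{a,d}$ and a flow $\d/\d t^a_d$ for each $a\in\mbZ$ and $d\ge0$. Buryak and Rossi \cite{BR21} proved that the flows with $a=0$ form the noncommutative KdV hierarchy, with Lax operator $L=\d_x^2+2\eps^{-2}u$ over the Moyal algebra of a torus. They later conjectured and proved that these flows govern the intersection numbers of Pixton's class \cite{BR22,BR23}. Kennedy-Hunt, Shafi and Urundolil Kumaran \cite{KSU23} extracted from the same flows a formula for the integrals of $\lambda_g$, two DR cycles and a power of one psi class, and applied it to refined tropical curve counting.\\

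In geometric terms, the theorem of \cite{BR21} allows a psi class at only one marked point, and both ramification profiles must vanish at that point. This is why it reaches neither the flows with $a\ne0$ nor the densities, which it determines only up to total derivatives. The densities can be generated recursively \cite{BR16}, but we know of no earlier closed formula for them, nor of a Lax representation for the remaining flows.\\

In this paper we remove these restrictions. In Section~\ref{section:integrals} we compute all the integrals
\begin{gather}\label{eq:goal}
\int_{\oM_{g,n}}\lambda_g\,\Theta(a_1,\ldots,a_n)^k\,\Theta(b_1,\ldots,b_n)^l\,\psi_1^{d_1}\cdots\psi_n^{d_n}.
\end{gather}
When the psi classes sit at one point, the generating series is the integral over a torus of the exponential of an explicit quadratic form. In general it is a sum over trees built from such integrals. The case $l=g$ corresponds to a DR cycle, and in Section~\ref{section:DR} it gives a closed formula for all the densities.\\

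The main result is Theorem~\ref{theorem:main} in Section~\ref{section:ncKdV}. It says that the Fourier coefficients of the generating series $g(z)$ of the densities are
$$
\iint g(z)\,e^{i(ay+bx)}dxdy=\Tr\exp\left(\frac{z\eps^2}{2}L+i(ay+bx)\right),
$$
and that every flow $\d/\d t^a_d$ is a Lax equation for $L$, made of fractional powers of $L$ and the central operator $e^{iay}e^{-a\eps\mu\d_x}$. The main theorem of \cite{BR21} is the case $a=b=0$. We do not use that theorem, or the uniqueness lemma behind it; the only intersection number we take from \cite{BR21} is the one on $\oM_{g,3}$. We do not obtain a closed formula for three or more theta classes. Remark~\ref{remark:three} shows that in that case the hierarchy is no longer polynomial in $u$.\\

Several ingredients come from elsewhere. The torus integrals of Lemma~\ref{lemma:top} are the generalized star products of noncommutative gauge theory, and the recursion we use for them is Liu's descent relation \cite{Liu01}; we match it with the splitting of psi classes on DR cycles \cite{BSSZ15}. Pushing forward theta classes from auxiliary marked points is a technique used in \cite{CGJZ18}, and Lemma~\ref{lemma:lowering} is a form of the lowering operator of the $\mathfrak{sl}_2$-action on the cycles of a Jacobian (see \cite{Pol07}). Solving a quadratic differential equation by a sum over trees goes back at least to \cite{BK87}. For $\mu=0$ the trace above is the Fourier transform of the centroid density of \cite{FK86}, and Bernoulli kernels like ours are familiar from the worldline formalism \cite{Sch01}.

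\section{Quadratic theta integrals with descendants}\label{section:integrals}

Let $N$ be a nonempty finite set and let $\oM_{g,N}$, $2g-2+|N|>0$, be the moduli space of stable curves of genus $g$ with markings $N$. For $a\in\mbC^N$ and $J\subset N$ put $a_J:=\sum_{j\in J}a_j$, and let $\one_j$ be the standard basis vectors of $\mbC^N$. Let $\delta_h^J$ be the class of the divisor of curves with a separating node, one side of which has genus $h$ and markings $J$; it is zero if one of the sides is unstable. Put $\delta^J:=\sum_h\delta^J_h$. For $a_N=0$, Hain's class is
$$
\Theta(a):=\frac12\sum_{j\in N}a_j^2\psi_j-\frac14\sum_{J\subset N}a_J^2\,\delta^J\in H^2(\oM_{g,N},\mbC).
$$
Its polarization $\langle a,c\rangle:=\Theta(a+c)-\Theta(a)-\Theta(c)$ satisfies
\begin{gather}\label{eq:polarization}
\langle a,\one_j-\one_k\rangle=a_j\psi_j-a_k\psi_k-\sum_{J\ni j,\ J\not\ni k}a_J\,\delta^J.
\end{gather}

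We use the following facts, for which we refer to \cite{Hai13} and \cite[Section~2]{BR21}. First,
\begin{gather}\label{eq:Hain}
\lambda_g\DR_g(a)=\lambda_g\frac{\Theta(a)^g}{g!},\qquad\lambda_g\Theta(a)^{g+1}=0.
\end{gather}
DR cycles will always be multiplied by $\lambda_g$, so the first identity defines them for complex $a$. Differentiating the second one gives
\begin{gather}\label{eq:splitting}
\lambda_g\DR_g(a)\langle a,c\rangle=0.
\end{gather}
Second, the pullback of $\Theta(a)$ under a forgetful map is $\Theta(a,0)$. Its pullback under the gluing map $\oM_{h,J\cup\bullet}\times\oM_{g-h,J^c\cup\bullet}\to\oM_{g,N}$ is the sum of the theta classes of the two factors, with weights $-a_J$ and $a_J$ at the respective points $\bullet$. Hence $\lambda_g$, $e^{\Theta(a)}$ and, in the presence of $\lambda_g$, also $\DR_g(a)$ pull back to products of the corresponding classes. Third, \cite[Theorem~2.1]{BR21} states that
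\begin{gather}\label{eq:three points}
\int_{\oM_{g,3}}\lambda_g\DR_g(a)\DR_g(b)=\frac{(a_1b_2-a_2b_1)^{2g}}{4^g(2g+1)!}.
\end{gather}

Consider vectors $v_j=(a_j,b_j)\in\mbC^2$, $j\in N$, with zero sum. We write $\omega(v_j,v_k)=\omega_{jk}:=a_jb_k-a_kb_j$ and collect the integrals \eqref{eq:goal} in the series
$$
F_N:=\sum_{g\ge0}(-\eps^2)^g\int_{\oM_{g,N}}\frac{\lambda_g\,e^{\Theta(a)+\Theta(b)}}{\prod_{j}(1-z_j\psi_j)},\qquad
F^{\DR}_N:=\sum_{g\ge0}(-\eps^2)^g\int_{\oM_{g,N}}\frac{\lambda_g\,e^{\Theta(a)}\DR_g(b)}{\prod_{j}(1-z_j\psi_j)}.
$$
The unstable terms of genus $0$ are set equal to $z_j^{-2}$ for $N=\{j\}$ and to $(z_j+z_k)^{-1}$ for $N=\{j,k\}$. When $N=\{0,1,\ldots,n\}$, $z_0=z$ and $z_1=\ldots=z_n=0$, we denote the two series by $G_n(z;v_1,\ldots,v_n)$ and $G^{\DR}_n(z;v_1,\ldots,v_n)$. Here $v_1,\ldots,v_n$ are arbitrary and $v_0=-v_{[n]}$, where $[n]:=\{1,\ldots,n\}$.\\

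Let $B_r(\tau)$ be the $1$-periodic function equal to the $r$-th Bernoulli polynomial on $[0,1)$; on this interval $B_1=\tau-\frac12$ and $B_2=\tau^2-\tau+\frac16$. Define two more periodic functions, with values in power series in $\eps$, by
$$
C(\tau):=\frac1z-\frac{\eps}{2}\,\frac{\cosh(\eps zB_1(\tau))}{\sinh(\eps z/2)},\qquad
S(\tau):=\frac{\eps}{2}\,\frac{\sinh(\eps zB_1(\tau))}{\sinh(\eps z/2)}.
$$
We abbreviate $\tau_{jk}:=\tau_j-\tau_k$.

\begin{theorem}\label{theorem:one psi}
For every $n\ge0$,
\begin{align}
G_n&=z^{n-2}\frac{\eps z/2}{\sinh(\eps z/2)}\int_{[0,1]^n}\exp\Bigg(\frac12\sum_{j,k=1}^n(a_ja_k+b_jb_k)C(\tau_{jk})+i\sum_{1\le j<k\le n}\omega_{jk}S(\tau_{jk})\Bigg)d\tau,\label{eq:G}\\
G^{\DR}_n&=z^{n-2}\int_{[0,1]^n}\exp\Bigg(-\frac{\eps^2z}{4}\sum_{j,k=1}^nb_jb_kB_2(\tau_{jk})+i\eps\sum_{1\le j<k\le n}\omega_{jk}B_1(\tau_{jk})\Bigg)d\tau.\label{eq:GDR}
\end{align}
\end{theorem}

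For $n=0$, equation \eqref{eq:G} is the evaluation of $\int_{\oM_{g,1}}\lambda_g\psi^{2g-2}$ by Faber and Pandharipande \cite{FP00}. Since their result is not used below, this is an independent check.\\

To treat several psi classes, let $T$ be a tree with vertex set $N$. For adjacent vertices $k\sim j$, let $v_{k\to j}$ be the sum of the $v_l$ over the component containing $k$ of the graph obtained by deleting the edge $\{j,k\}$. Put
$$
G_{T,j}:=G_{\deg j}\big(z_j;(v_{k\to j})_{k\sim j}\big),
$$
and define $G^{\DR}_{T,j}$ in the same way. For an edge $e=\{j<k\}$, let $b_e$ be the second component of $v_{j\to k}$ and let $\rho_e:=\one_j-\one_k$.

\begin{theorem}\label{theorem:trees}
Let $N=[n]$, $n\ge2$. Summing over all trees $T$ with vertex set $N$, we have
\begin{gather}\label{eq:trees DR}
F^{\DR}_N=\sum_T\ \prod_{e=\{j<k\}\in E(T)}\frac{b_e}{b_j/z_j-b_k/z_k}\ \prod_jG^{\DR}_{T,j}.
\end{gather}
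For real $b_j$ and $z_j>0$ we have, order by order in $\eps$,
\begin{gather}\label{eq:trees}
F_N\prod_je^{-b_j^2/2z_j}=\sum_T\int_{\mbR_{\ge0}^{E(T)}}\Bigg[\prod_{e\in E(T)}b_e\prod_je^{-b_j^2/2z_j}G_{T,j}\Bigg]_{b\,\mapsto\,b+\sum t_e\rho_e}dt.
\end{gather}
\end{theorem}

We begin with the case $k=l=g$ of \eqref{eq:goal}, with psi classes at one point. Put $K_0=K_1:=1$ and
$$
K_n(v_1,\ldots,v_n):=\sum_{g\ge0}(-\eps^2)^g\int_{\oM_{g,n+1}}\lambda_g\DR_g(a)\DR_g(b)\psi_0^{n-2},\qquad n\ge2.
$$

\begin{lemma}\label{lemma:top}
For every $n\ge0$ we have $\displaystyle K_n=\int_{[0,1]^n}\exp\Big(i\eps\sum_{j<k}\omega_{jk}B_1(\tau_{jk})\Big)d\tau$.
\end{lemma}

For $v_0=0$ the integrand depends only on the cyclic order of the points $\tau_j$, and one recovers the sum over cyclic orders found in \cite{KSU23}.

\begin{proof}
For $n\le1$ there is nothing to prove. We show that, for $n\ge2$, both sides satisfy
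\begin{gather}\label{eq:descent}
\omega(v_{[n]},v_n)K_n=\sum_{j<n}\frac2\eps\sin\Big(\frac{\eps\omega_{jn}}{2}\Big)K_{n-1}(v_1,\ldots,v_j+v_n,\ldots,v_{n-1}).
\end{gather}
This suffices, because the coefficients of the powers of $\eps$ are polynomials in the $v_j$ and $\omega(v_{[n]},v_n)$ is a nonzero polynomial.

For the intersection numbers, the case $n=2$ is \eqref{eq:three points}. Let $n\ge3$. By \eqref{eq:polarization} and \eqref{eq:splitting}, the class
$$
b_n\langle a,\one_n-\one_0\rangle-a_n\langle b,\one_n-\one_0\rangle=\omega(v_{[n]},v_n)\psi_0-\sum_{n\in J\subset[n]}\omega(v_J,v_n)\delta^J
$$
annihilates $\lambda_g\DR_g(a)\DR_g(b)$. Multiply this relation by $\psi_0^{n-3}$ and integrate. On the divisor $\delta_h^J$, the factor $\oM_{h,J\cup\bullet}$ has dimension $3h-2+|J|$ and carries a class of complex degree $3h$. So only the sets $J=\{j,n\}$ contribute. Each gives $\omega_{jn}K_2(v_j,v_n)K_{n-1}(\ldots,v_j+v_n,\ldots)$, and \eqref{eq:descent} follows.

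For the torus integral, fix distinct $\tau_1,\ldots,\tau_{n-1}$ and regard the integrand as a function of $\tau_n\in\mbR/\mbZ$. Away from the points $\tau_j$ its logarithmic derivative is $-i\eps\,\omega(v_{[n]},v_n)$. At $\tau_n=\tau_j$ it jumps by $2i\sin(\eps\omega_{jn}/2)$ times the integrand for $(v_1,\ldots,v_j+v_n,\ldots,v_{n-1})$. The integral of the derivative and the jumps add up to zero. Integrating this identity over $\tau_1,\ldots,\tau_{n-1}$ gives \eqref{eq:descent}.
\end{proof}

The next lemma lowers the power of a theta class.

\begin{lemma}\label{lemma:lowering}
Let $0\in N$ and let $\pi\colon\oM_{g,N\cup\star}\to\oM_{g,N}$ be the forgetful map. Extend $a$ by $a_\star=0$ and put $c:=\one_\star-\one_0$. For $d,k\ge0$,
$$
\Coef_{s^2}\,\pi_*\left(\psi_0^d\frac{\Theta(a+sc)^k}{k!}\right)=(g-k+1)\,\psi_0^d\frac{\Theta(a)^{k-1}}{(k-1)!},
$$
where the right-hand side is zero for $k=0$.
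\end{lemma}

\begin{proof}
We have $\Theta(a+sc)=\pi^*\Theta(a)+s\eta+s^2\Theta(c)$ with $\eta:=\langle a,c\rangle$. Let $D_j\cong\oM_{g,N}$, $j\in N$, be the sections of $\pi$. By the gluing property, $\eta|_{D_j}=\langle a,\one_j-\one_0\rangle$, and both $\eta$ and $\Theta(c)$ vanish on $D_0$. Since $\psi_0=\pi^*\psi_0+D_0$, we may replace $\psi_0$ by $\pi^*\psi_0$ on the left-hand side. By the projection formula it remains to prove that
$$
\pi_*\Theta(c)=g,\qquad\pi_*(\eta^2)=-2\Theta(a).
$$

On a smooth fiber of $\pi$, the class $\Theta(c)$ equals $\frac12(\psi_\star+\psi_0-\sum_{j\ne0}D_j)$. Its degree is $\frac12\big((2g-2+|N|)+1-(|N|-1)\big)=g$.

By \eqref{eq:polarization},
$$
\eta=-a_0\pi^*\psi_0-\sum_{j\in N}a_jD_j-\sum_{h,J}a_J\,\delta_h^{J\cup\star},
$$
where the last sum is over the boundary divisors $\delta_h^J$ of $\oM_{g,N}$ with $0\notin J$. In particular $\pi_*\eta=-a_N=0$, and so $\pi_*(\eta\,\pi^*\psi_0)=0$. The pullback of $\eta$ to $\oM_{h,J\cup\star\cup\bullet}\times\oM_{g-h,J^c\cup\bullet}$ is the sum of a class from the second factor and a class of the same form as $\eta$ from the first factor, with $\bullet$ in the role of $0$. Both push forward to zero when $\star$ is forgotten. Hence $\pi_*(\eta\,\delta_h^{J\cup\star})=0$, and
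$$
\pi_*(\eta^2)=-\sum_ja_j\langle a,\one_j-\one_0\rangle=-\langle a,a\rangle=-2\Theta(a).
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:one psi}]
Let $\Delta_j$ be the operator $\frac12(\d_{a_j}^2+\d_{b_j}^2)$ followed by setting $v_j=0$. We claim that
\begin{gather}\label{eq:G via K}
G_n=\sum_{m\ge0}\frac{z^{n+m-2}}{m!}\Delta_{n+1}\cdots\Delta_{n+m}K_{n+m}.
\end{gather}
In genus $0$ both sides equal $z^{n-2}$. Let $g\ge1$. Each $\Delta_j$ is the sum of the coefficient of $a_j^2b_j^0$ and the coefficient of $a_j^0b_j^2$. Choose the first for $p$ of the new points and the second for the other $q=m-p$. Applying Lemma~\ref{lemma:lowering} to the new points one after another turns the genus $g$ integral in $K_{n+m}$ into
$$
p!\,q!\int_{\oM_{g,n+1}}\lambda_g\frac{\Theta(a)^{g-p}}{(g-p)!}\frac{\Theta(b)^{g-q}}{(g-q)!}\psi_0^{n+m-2},
$$
which is read as zero if an exponent is negative. There are $m!/(p!\,q!)$ such choices. By \eqref{eq:Hain} and a dimension count, these integrals are all the genus $g$ terms of $G_n$. This proves \eqref{eq:G via K}.

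Put
$$
\sigma:=\begin{pmatrix}0&i\\-i&0\end{pmatrix},\qquad M_r(\tau):=(-1)^{r-1}\eps^r\frac{B_r(\tau)}{r!}\sigma^r,\quad r\ge1.
$$
The Fourier expansion
\begin{gather}\label{eq:Fourier}
\frac{B_r(\tau)}{r!}=-\sum_{l\ne0}\frac{e^{2\pi il\tau}}{(2\pi il)^r}
\end{gather}
shows that $M_r$ is the $r$-fold convolution of $M_1$ on $\mbR/\mbZ$. By Lemma~\ref{lemma:top}, $K_{n+m}$ is the integral of $\prod_{j<k}\exp(v_j^TM_1(\tau_{jk})v_k)$, where each exponent is symmetric in $j$ and $k$ almost everywhere. Expand this product as a sum over loopless multigraphs on $[n+m]$.

The operator $\Delta_j$ sends $(\alpha^Tv_j)(v_j^T\beta)$ to $\alpha^T\beta$ and kills monomials of any other degree in $v_j$. So in \eqref{eq:G via K} the new vertices are bivalent, and a graph is a union of paths, with ends in $[n]$ and new interior vertices, and of cycles of new vertices. Give each new vertex the weight $z$ and integrate over its variable $\tau$. A path with $r$ edges from $j$ to $k$ then contributes $z^{r-1}v_j^TM_r(\tau_{jk})v_k$, with a symmetry factor $\frac12$ if $j=k$. A cycle of length $r\ge2$ contributes $z^r\tr M_r(0)/(2r)$. The excluded loop at $j\in[n]$ would contribute zero, since $v_j^T\sigma v_j=0$. By the exponential formula,
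$$
G_n=z^{n-2}\exp\Bigg(\sum_{r\ge2}\frac{z^r\tr M_r(0)}{2r}\Bigg)\int_{[0,1]^n}\exp\Bigg(\frac12\sum_{j,k=1}^n\sum_{r\ge1}z^{r-1}v_j^TM_r(\tau_{jk})v_k\Bigg)d\tau.
$$
Now $\sigma^2=1$, $\tr\sigma=0$, $v_j^T\sigma v_k=i\omega_{jk}$, and
$$
\sum_{r\ge0}B_r(\tau)\frac{w^r}{r!}=\frac{(w/2)\,e^{wB_1(\tau)}}{\sinh(w/2)},\qquad\sum_{r\ge2}\frac{B_r(0)\,w^r}{r\cdot r!}=\log\frac{\sinh(w/2)}{w/2}.
$$
With $w=\eps z$, the first identity gives $\sum_{r\ge1}z^{r-1}M_r=C+S\sigma$, and the second one evaluates the sum over cycles. This proves \eqref{eq:G}.

By \eqref{eq:Hain}, $G_n^{\DR}$ is obtained from $G_n$ by substituting $\eps\mapsto\kappa\eps$, $b\mapsto b/\kappa$ and letting $\kappa\to0$. Since $C=-\frac12\eps^2zB_2+O(\eps^4)$ and $S=\eps B_1+O(\eps^3)$, the limit of \eqref{eq:G} is \eqref{eq:GDR}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:trees}]
We prove a slightly more general statement. Let $I\subset N$ be a nonempty set of integers and put $z_j=0$ for $j\notin I$. We claim that \eqref{eq:trees DR} and \eqref{eq:trees} hold with the following changes: $T$ runs over the trees in which all the elements of $N\setminus I$ are leaves, the products over $j$ run over $I$, and $E(T)$ means the set of edges with both ends in $I$. We use induction on $|I|$. If $|I|=1$, the only tree is a star and the claim is the definition of $G^{\DR}_n$ and $G_n$.

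Let $j\ne k$ belong to $I$, and put $c_l:=b_l/z_l$ for $l\in I$. Insert the class $\langle b,\one_j-\one_k\rangle$ into the stable terms of $F_N$. By \eqref{eq:polarization} and the gluing property, the result is
\begin{gather}\label{eq:insertion}
(c_j-c_k)F_N-\sum_{J\ni j,\ J\not\ni k}b_J\,F_{J\cup\bullet}F_{J^c\cup\bullet},\qquad z_\bullet=0.
\end{gather}
Indeed, $b_j\psi_j/(1-z_j\psi_j)=c_j/(1-z_j\psi_j)-c_j$, and the last term is accounted for by the unstable term $1/z_j$ of $F_{\{j,\bullet\}}$. The same holds for $k$. When $|N|=2$, the purely unstable terms of \eqref{eq:insertion} cancel, because $(c_j-c_k)/(z_j+z_k)=b_j/(z_jz_k)$. The same computation applies to $F^{\DR}_N$.

For $F_N^{\DR}$ the insertion gives zero, by \eqref{eq:splitting}. For $F_N$ it gives $(\d_{b_j}-\d_{b_k})F_N$. Denoting the left-hand side of \eqref{eq:trees} by $\widetilde F_N$, we obtain
\begin{align}
(c_j-c_k)F^{\DR}_N&=\sum_{J\ni j,\ J\not\ni k}b_J\,F^{\DR}_{J\cup\bullet}F^{\DR}_{J^c\cup\bullet},\label{eq:rec DR}\\
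-(\d_{b_j}-\d_{b_k})\widetilde F_N&=\sum_{J\ni j,\ J\not\ni k}b_J\,\widetilde F_{J\cup\bullet}\widetilde F_{J^c\cup\bullet}.\label{eq:rec}
\end{align}
The induction hypothesis applies to all the factors on the right. Moreover, a triple consisting of $J$, a tree on $J\cup\bullet$ and a tree on $J^c\cup\bullet$ is the same as a tree $T$ on $N$ together with an edge $e$ on the path from $j$ to $k$: one cuts $e$ and attaches a leaf $\bullet$ to each half.

Multiply the term of $T$ in \eqref{eq:trees DR} by $c_j-c_k$, written as a telescoping sum along this path. The summand of an edge $e$ cancels the denominator of $e$ and leaves the numerator $b_J$. So we get the right-hand side of \eqref{eq:rec DR}, which proves \eqref{eq:trees DR}.

For \eqref{eq:trees}, let $(b_l)_{l\in I}$ vary in the real affine space on which their sum is fixed, keeping the other variables constant. The functions $b_e$, $e\in E(T)$, are affine coordinates on this space, and the substitution in \eqref{eq:trees} is $b_e\mapsto b_e+t_e$. At each order in $\eps$, the term of $T$ is thus the integral of a polynomial times a Gaussian over the orthant with vertex $b$. The derivative $(\d_{b_j}-\d_{b_k})b_e$ vanishes unless $e$ is on the path from $j$ to $k$, and in that case it equals the sign in $b_e=\pm b_J$. So, by the fundamental theorem of calculus, applying $-(\d_{b_j}-\d_{b_k})$ to the sum over trees gives the right-hand side of \eqref{eq:rec}.

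The two sides of \eqref{eq:trees} therefore differ by a constant. The linear function $\ell(b):=-\sum_{l\in I}l\,b_l$ is positive on every $\rho_e$, so all the orthants lie in the half-space $\ell\ge\ell(b)$. Hence both sides tend to zero as $\ell(b)\to+\infty$, and the constant vanishes.
\end{proof}

\section{The DR hierarchy and its Hamiltonian densities}\label{section:DR}

The classes $c_{g,n}(\otimes_je_{a_j})=\exp(\mu^2\Theta(a_1,\ldots,a_n))$, taken to be zero if $\sum a_j\ne0$, form a partial CohFT with basis $\{e_a\}_{a\in\mbZ}$, unit $e_0$ and metric $\eta_{ab}=\delta_{a+b,0}$. We recall its DR hierarchy in the form with two space variables from \cite[Section~3]{BR21}.\\

For $v=(a,b)$ put $E_v:=e^{i(ay+bx)}$. Let $p_v$, $v\in\mbZ^2$, be formal variables and let $u:=\sum_vp_vE_v$. The symbol $\iint f\,dxdy$ denotes the coefficient of $E_0$ in $f$. For $d\ge0$ define
$$
g_d:=\sum_{\substack{g\ge0,\ n\ge1\\2g-1+n>0}}\frac{(-\eps^2)^g}{n!}\sum_{v_1,\ldots,v_n\in\mbZ^2}\left(\int_{\oM_{g,n+1}}\lambda_g\,e^{\mu^2\Theta(a)}\DR_g(b)\,\psi_0^d\right)\prod_{j=1}^np_{v_j}E_{v_j},
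$$
where $v_0=-v_{[n]}$ as before. For $a\in\mbZ$, the density $g_{a,d}$ is the coefficient of $e^{-iay}$ in $g_d$. The Hamiltonians and the flows of the DR hierarchy are
\begin{gather}\label{eq:DR hierarchy}
\og_{a,d}=\iint g_d\,e^{iay}dxdy,\qquad\frac{\d u}{\d t^a_d}=\d_x\frac{\delta\og_{a,d}}{\delta u},\qquad a\in\mbZ,\quad d\ge0.
\end{gather}
We collect all the densities in the series $g(z):=1+zu+\sum_{d\ge0}z^{d+2}g_d$, whose genus $0$ part is $e^{zu}$.

\begin{proposition}\label{proposition:densities}
We have
$$
g(z)=\sum_{n\ge0}\frac{z^n}{n!}\int_{[0,1]^n}\exp\Bigg(\frac{\eps^2z}{4}\sum_{j,k}B_2(\tau_{jk})\d_{x_j}\d_{x_k}+i\eps\mu\sum_{j\ne k}B_1(\tau_{jk})\d_{x_j}\d_{y_k}\Bigg)\prod_{j=1}^nu(x_j,y_j)\,d\tau,
$$
where one sets $x_j=x$ and $y_j=y$ after differentiating.
\end{proposition}

\begin{proof}
Since $\mu^2\Theta(a)=\Theta(\mu a)$, we have
\begin{gather}\label{eq:g via G}
g(z)=\sum_{n\ge0}\frac{z^2}{n!}\sum_{v_1,\ldots,v_n}G^{\DR}_n\big(z;(\mu a_1,b_1),\ldots,(\mu a_n,b_n)\big)\prod_{j=1}^np_{v_j}E_{v_j},
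\end{gather}
where the unstable terms give $1+zu$. Now apply \eqref{eq:GDR}, noting that $\d_{x_j}$ and $\d_{y_j}$ act as $ib_j$ and $ia_j$.
\end{proof}

For example, with $P:=\frac{\eps\mu}{2}\big(\overleftarrow{\d_x}\overrightarrow{\d_y}-\overleftarrow{\d_y}\overrightarrow{\d_x}\big)$,
$$
g_0=\frac12\,u\,\frac{\sin P}{P}\,u+\frac{\eps^2}{24}u_{xx},\qquad g_1|_{\mu=0}=\frac{u^3}{6}+\frac{\eps^2}{24}uu_{xx}+\frac{\eps^4}{1152}u_{xxxx}.
$$
The second expression agrees with the KdV density computed in \cite{BR16}.

\begin{remark}\label{remark:three}
The density $g_d$ has degree $d+2$ in $u$ and its derivatives. No such bound survives the addition of one more theta class. Replace the partial CohFT by $\exp(\mu^2\Theta(a)+\mu^2\Theta(a'))$, with basis indexed by $\mbZ^2$. By the dilaton equation and \eqref{eq:Hain}, the genus $g$ terms of degree $g+3$ of the Hamiltonian attached to the unit and $d=1$ are given, up to a nonzero factor, by the polynomial
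$$
\int_{\oM_{g,g+3}}\lambda_g\DR_g(a)\DR_g(a')\DR_g(b).
$$
Applying Lemma~\ref{lemma:lowering} $g$ times to the weights $a'$ turns it into $g!$ times \eqref{eq:three points}, so it is not zero. This Hamiltonian therefore has terms of arbitrarily high degree in $u$.
\end{remark}

\section{The extended noncommutative KdV hierarchy and the main theorem}\label{section:ncKdV}

The Moyal product of \cite{BR21} is $f*h=f\,e^{iP}h$, that is, $E_v*E_w=e^{i\eps\mu\,\omega(v,w)/2}E_{v+w}$. Operators with coefficients in the Moyal algebra are composed by the rule
\begin{gather}\label{eq:composition}
E_vf(\d_x)\circ E_wh(\d_x)=(E_v*E_w)\,f(\d_x+ib)\,h(\d_x),\qquad w=(a,b).
\end{gather}
By a pseudo-differential operator we mean a formal power series in $\mu$ and the $p_v$ whose coefficients are finite sums of terms $E_vf(\d_x)$, with $v\in\mbZ^2$ and $f\in\mbC[\eps^{\pm1}]((\d_x^{-1}))$. We denote by $X_+$ the part of $X$ with nonnegative powers of $\d_x$, and by $\res X$ the coefficient of $\d_x^{-1}$. The residue of a Laurent series is invariant under shifts of the variable, so $\iint\res X\,dxdy$ vanishes when $X$ is a commutator.\\

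Let $L:=\d_x^2+2\eps^{-2}u$. It has a unique square root $L^{1/2}$ which equals $\d_x$ at $u=0$. Put
$$
Q_m:=\frac{\eps^{2m}}{(2m+1)!!}L^{m+1/2},\quad m\in\mbZ,\qquad\qquad Z_a:=e^{iay}e^{-a\eps\mu\d_x},
$$
where the double factorial is extended to negative odd integers by $(2m+1)!!=(2m+1)(2m-1)!!$. The operator $Z_a$ is central. Indeed, for $w=(a',b)$, its two products with $E_wh(\d_x)$ are both equal to $e^{-i\eps\mu ab/2}E_{w+(a,0)}e^{-a\eps\mu\d_x}h(\d_x)$.

\begin{definition}
The extended noncommutative KdV hierarchy is the system
\begin{gather}\label{eq:Lax}
\frac{\d L}{\d t^a_d}=\big[(A_{a,d})_+,L\big],\qquad A_{a,d}:=Z_a\sum_{j\ge0}\frac{(a\mu)^{2j}}{2^jj!}Q_{d+j},\qquad a\in\mbZ,\quad d\ge0.
\end{gather}
\end{definition}

Since $A_{a,d}$ commutes with $L$, the differential operator $[(A_{a,d})_+,L]$ equals $[L,A_{a,d}-(A_{a,d})_+]$. It therefore has order zero and is equal to $2\d_x\res A_{a,d}$. So \eqref{eq:Lax} is equivalent to
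\begin{gather}\label{eq:Lax scalar}
\frac{\d u}{\d t^a_d}=\eps^2\d_x\res A_{a,d}.
\end{gather}
The equations with $a=0$ form the noncommutative KdV hierarchy of \cite{BR21}.\\

We also need a heat trace. Here we take $\eps,z>0$ and $\mu\in\mbC$, and we use the rule \eqref{eq:composition} for $v,w\in\mbR^2$ and entire functions $f,h$. When $f(ik)$ is a polynomial times a Gaussian in $k$, put
$$
\Tr\big(E_vf(\d_x)\big):=\delta_{v,0}\ \eps\sqrt{\frac{z}{2\pi}}\int_\mbR f(ik)\,dk.
$$
This is the trace per unit volume, normalized by $\Tr e^{z\eps^2\d_x^2/2}=1$. For $v_0=(a,b)$, the operator $\frac12z\eps^2\d_x^2+i(ay+bx)$ generates the semigroup
$$
U(\tau):=E_{\tau v_0}\exp\left(\frac{z\eps^2}{2}\int_0^\tau(\d_x+isb)^2ds\right).
$$
The exponential of its sum with $zu$ is defined by the Dyson series
\begin{multline}\label{eq:Dyson}
\exp\left(\frac{z\eps^2}{2}L+i(ay+bx)\right)\\
:=\sum_{n\ge0}z^n\int_{0<\tau_1<\ldots<\tau_n<1}U(1-\tau_n)\circ u\circ\cdots\circ u\circ U(\tau_2-\tau_1)\circ u\circ U(\tau_1)\,d\tau.
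\end{multline}
This is a formal power series in the $p_v$, and $\Tr$ is applied under the integral sign. By \eqref{eq:GDR} and \eqref{eq:g via G}, the coefficients of $g(z)$ as a series in the $p_v$ are entire functions of $\eps,\mu,z$, so the two series can be compared.

\begin{theorem}\label{theorem:main}
The DR hierarchy of the partial CohFT $\exp(\mu^2\Theta)$ has the following description.
\begin{itemize}
\item[(i)] For all $a,b\in\mbZ$, its densities satisfy
$$
\iint g(z)\,e^{i(ay+bx)}dxdy=\Tr\exp\left(\frac{z\eps^2}{2}L+i(ay+bx)\right).
$$
\item[(ii)] For all $a\in\mbZ$ and $d\ge0$, its Hamiltonians are $\og_{a,d}=\eps^2\iint\res A_{a,d+1}\,dxdy$.
\item[(iii)] Its flows \eqref{eq:DR hierarchy} coincide, for all $a\in\mbZ$ and $d\ge0$, with the flows of the extended noncommutative KdV hierarchy \eqref{eq:Lax}.
\end{itemize}
\end{theorem}

\begin{proof}
Each part will be deduced from the previous one.\\

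{\it Step 1}. We prove (i). In the $n$-th term of \eqref{eq:Dyson}, replace the copies of $u$, from right to left, by $E_{v_1},\ldots,E_{v_n}$. By \eqref{eq:composition}, the integrand becomes
$$
\big(E_{(1-\tau_n)v_0}*E_{v_n}*\cdots*E_{v_1}*E_{\tau_1v_0}\big)\exp\left(\frac{z\eps^2}{2}\int_0^1(\d_x+i\gamma(s))^2ds\right),\qquad\gamma(s):=sb+\sum_{\tau_j<s}b_j.
$$
Its trace vanishes unless $v_0=-v_{[n]}$, which we now assume. Then $\omega(v_0,v_j)=\sum_{k=1}^n\omega_{jk}$, and the Moyal product is the exponential of
$$
\frac{i\eps\mu}{2}\Bigg(-\sum_{j<k}\omega_{jk}+\sum_j(1-2\tau_j)\omega(v_0,v_j)\Bigg)=-i\eps\mu\sum_{j<k}\omega_{jk}\Big(\tau_{jk}+\frac12\Big)=-i\eps\mu\sum_{j<k}\omega_{jk}B_1(\tau_{jk}).
$$
Here $1\le j,k\le n$, and we used that $-1<\tau_{jk}<0$ for $j<k$.

The function $\gamma$ differs by a constant from $\gamma_0(s):=-\sum_jb_jB_1(s-\tau_j)$, because the two have the same slope and the same jumps. Since $\gamma_0$ has mean zero, the trace of the second factor is
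$$
\exp\left(-\frac{z\eps^2}{2}\int_0^1\gamma_0(s)^2ds\right)=\exp\Bigg(-\frac{z\eps^2}{4}\sum_{j,k}b_jb_kB_2(\tau_{jk})\Bigg),
$$
by \eqref{eq:Fourier}. Both expressions are symmetric under simultaneous permutations of the pairs $(\tau_j,v_j)$. After summation over the $v_j$, we may therefore integrate over the cube and divide by $n!$. The substitution $\tau_j\mapsto1-\tau_j$ changes the sign of $B_1(\tau_{jk})$ and preserves $B_2(\tau_{jk})$. Comparison with \eqref{eq:GDR} and \eqref{eq:g via G} now gives (i).\\

{\it Step 2}. We prove (ii). Take $b=0$ in (i), so that $U(\tau)=e^{i\tau ay}e^{\tau z\eps^2\d_x^2/2}$. The substitution $\d_x\mapsto\d_x-\frac{a\mu}{z\eps}$ respects \eqref{eq:composition}, fixes $u$ and preserves the Gaussian integrals defining $\Tr$. It sends $U(\tau)$ to $e^{\tau a^2\mu^2/2z}Z_{\tau a}e^{\tau z\eps^2\d_x^2/2}$. The operators $Z_{\tau a}$ are central and form a one-parameter group, so
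\begin{gather}\label{eq:shifted trace}
\iint g(z)\,e^{iay}dxdy=e^{a^2\mu^2/2z}\,\Tr\big(Z_a\circ e^{z\eps^2L/2}\big).
\end{gather}
The next lemma adapts to our setting the classical link between heat invariants and KdV Hamiltonians (see \cite{MvM75}).

\begin{lemma}\label{lemma:heat}
As power series in $\mu$ and the $p_v$, whose coefficients are Laurent series in $z$,
$$
\Tr\big(Z_a\circ e^{z\eps^2L/2}\big)=\eps^2\sum_{m\in\mbZ}z^{m+1}\iint\res(Z_a\circ Q_m)\,dxdy.
$$
\end{lemma}

\begin{proof}
Given $v_1,\ldots,v_n$, put $h_j(\xi):=\frac{\eps^2}{2}(\xi+ib_{[j]})^2$ for $0\le j\le n$. By the Hermite--Genocchi formula, the divided differences of a function $\varphi$, holomorphic on a convex domain containing the $h_j$, are
$$
\varphi[h_0,\ldots,h_n]=\int_{s_j\ge0,\ s_0+\ldots+s_n=1}\varphi^{(n)}\Big(\sum_js_jh_j\Big)ds_1\cdots ds_n.
$$
Define an operator
$$
\varphi^\sharp:=\sum_{n\ge0}\sum_{v_1,\ldots,v_n}p_{v_1}\cdots p_{v_n}\,(E_{v_n}*\cdots*E_{v_1})\,\varphi[h_0,\ldots,h_n]\big|_{\xi=\d_x}.
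$$
For $\varphi(\lambda)=e^{z\lambda}$ this is the Dyson series for $e^{z\eps^2L/2}$.

We also take for $\varphi$ the integer powers of $(2\lambda)^{1/2}$. In that case we let $|\xi|$ be large, choose the branch near $h_0$ with $(2h_0)^{1/2}=\eps\xi$, and expand in $\xi^{-1}$. The Leibniz rule
$$
(\varphi\chi)[h_0,\ldots,h_n]=\sum_{j=0}^n\varphi[h_j,\ldots,h_n]\,\chi[h_0,\ldots,h_j]
$$
and \eqref{eq:composition} give $(\varphi\chi)^\sharp=\varphi^\sharp\circ\chi^\sharp$. Since $1^\sharp=1$ and $(2\lambda)^\sharp=\eps^2L$, the uniqueness of the square root yields
$$
Q_m=\varphi_m^\sharp,\qquad\text{where}\quad\varphi_m(\lambda):=\frac{(2\lambda)^{m+1/2}}{\eps\,(2m+1)!!}.
$$

We have $\varphi_m'=\varphi_{m-1}$, so differentiation multiplies both $e^{z\lambda}$ and $\sum_mz^{m+1}\varphi_m(\lambda)$ by $z$. Moreover, $h:=\sum_js_jh_j$ has the form $\frac{\eps^2}{2}(\xi+i\alpha)^2+c$ with real $\alpha$ and $c$, and at each order in $\mu$ the operator $Z_a$ is polynomial in $\d_x$. It is therefore enough to prove that
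$$
\eps\sqrt{\frac{z}{2\pi}}\int_\mbR f(ik)\,e^{zh(ik)}dk=\eps^2\sum_{m\in\mbZ}z^{m+1}\Coef_{\xi^{-1}}\big(f(\xi)\varphi_m(h(\xi))\big)
$$
for every polynomial $f$ and every such $h$.

Both sides are invariant under a shift of $\xi$, so we may take $\alpha=0$. Both depend on $c$ through the factor $e^{zc}$; on the right this follows from Taylor's formula. So we may take $c=0$, and then $\varphi_m(h)=\eps^{2m}\xi^{2m+1}/(2m+1)!!$. For odd $f$ both sides vanish. For $f=\xi^{2r}$ the left-hand side is $(-1)^r(2r-1)!!\,(z\eps^2)^{-r}$. On the right only $m=-r-1$ contributes, and it gives the same value because $(-2r-1)!!=(-1)^r/(2r-1)!!$.
\end{proof}

Substituting the lemma in \eqref{eq:shifted trace} and taking the coefficient of $z^{d+2}$, we get
$$
\og_{a,d}=\eps^2\sum_{j\ge0}\frac{(a\mu)^{2j}}{2^jj!}\iint\res(Z_a\circ Q_{d+1+j})\,dxdy,
$$
which is (ii).\\

{\it Step 3}. We prove (iii). Put $R:=L^{1/2}$, so that a variation of $u$ gives $R\circ\delta R+\delta R\circ R=2\eps^{-2}\delta u$. Since $Z_a$ is central and $\iint\res$ vanishes on commutators, for $m\ge0$ we have
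\begin{align*}
\delta\iint\res(Z_a\circ R^{2m+1})\,dxdy&=(2m+1)\iint\res(\delta R\circ Z_a\circ R^{2m})\,dxdy\\
&=(2m+1)\,\eps^{-2}\iint\delta u*\res(Z_a\circ R^{2m-1})\,dxdy.
\end{align*}
The integral of the Moyal product of two functions equals the integral of their ordinary product. Hence the variational derivative of $\iint\res(Z_a\circ Q_m)\,dxdy$ is $\res(Z_a\circ Q_{m-1})$, and (ii) gives
$$
\frac{\delta\og_{a,d}}{\delta u}=\eps^2\res A_{a,d}.
$$
Thus the flows \eqref{eq:DR hierarchy} and \eqref{eq:Lax scalar} coincide.
\end{proof}

As an example, take $d=0$ and $a\ne0$. Then $A_{a,0}=Z_a\sinh(a\eps\mu R)/(a\eps\mu)$. At each order in $\mu$, the operator $Z_a\cosh(a\eps\mu R)$ is differential, and it commutes with $L$. We may thus replace $\sinh$ by $\exp$ in \eqref{eq:Lax}, so that $a\eps\mu\,\d L/\d t^a_0=[(Z_ae^{a\eps\mu R})_+,L]$. The formula for $g_0$ in Section~\ref{section:DR} shows that these primary flows are inner derivations of the Moyal algebra:
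$$
\frac{\d u}{\d t^a_0}=\frac{e^{iay}*u-u*e^{iay}}{a\eps\mu}.
$$

\begin{remark}
Pixton's class is a partial CohFT which agrees with $\exp(\mu^2\Theta)$ on curves of compact type, so it has the same DR hierarchy. In \cite{BR23} this hierarchy is shown to be Miura equivalent to the Dubrovin--Zhang hierarchy of Pixton's class. Theorem~\ref{theorem:main} therefore also gives Lax equations for the descendant potential of Pixton's class with respect to all the times $t^a_d$. Those obtained in \cite{BR23} concern the times $t^0_d$.
\end{remark}

\begin{thebibliography}{BDGR18}

\bibitem[BK87]{BK87} D. Brydges, T. Kennedy. {\it Mayer expansions and the Hamilton--Jacobi equation}. Journal of Statistical Physics 48 (1987), 19--49.

\bibitem[Bur15]{Bur15} A. Buryak. {\it Double ramification cycles and integrable hierarchies}. Communications in Mathematical Physics 336 (2015), no.~3, 1085--1107.

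\bibitem[BDGR18]{BDGR18} A. Buryak, B. Dubrovin, J. Gu\'er\'e, P. Rossi. {\it Tau-structure for the double ramification hierarchies}. Communications in Mathematical Physics 363 (2018), no.~1, 191--260.

\bibitem[BR16]{BR16} A. Buryak, P. Rossi. {\it Recursion relations for double ramification hierarchies}. Communications in Mathematical Physics 342 (2016), no.~2, 533--568.

\bibitem[BR21a]{BR21} A. Buryak, P. Rossi. {\it Quadratic double ramification integrals and the noncommutative KdV hierarchy}. Bulletin of the London Mathematical Society 53 (2021), no.~3, 843--854. arXiv:1909.11617.

\bibitem[BR21b]{BR22} A. Buryak, P. Rossi. {\it A generalization of Witten's conjecture for the Pixton class and the noncommutative KdV hierarchy}. arXiv:2103.04630.

\bibitem[BR23]{BR23} A. Buryak, P. Rossi. {\it Intersection numbers with Pixton's class and the noncommutative KdV hierarchy}. arXiv:2308.13258.

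\bibitem[BSSZ15]{BSSZ15} A. Buryak, S. Shadrin, L. Spitz, D. Zvonkine. {\it Integrals of $\psi$-classes over double ramification cycles}. American Journal of Mathematics 137 (2015), no.~3, 699--737.

\bibitem[CGJZ18]{CGJZ18} E. Clader, S. Grushevsky, F. Janda, D. Zakharov. {\it Powers of the theta divisor and relations in the tautological ring}. International Mathematics Research Notices 2018, no.~24, 7725--7754.

\bibitem[FP00]{FP00} C. Faber, R. Pandharipande. {\it Hodge integrals and Gromov--Witten theory}. Inventiones Mathematicae 139 (2000), no.~1, 173--199.

\bibitem[FK86]{FK86} R. P. Feynman, H. Kleinert. {\it Effective classical partition functions}. Physical Review A 34 (1986), 5080--5084.

\bibitem[Hai13]{Hai13} R. Hain. {\it Normal functions and the geometry of moduli spaces of curves}. Handbook of moduli, Vol.~I, 527--578, Int. Press, Somerville, MA, 2013.

\bibitem[KSU23]{KSU23} P. Kennedy-Hunt, Q. Shafi, A. Urundolil Kumaran. {\it Tropical refined curve counting with descendants}. arXiv:2307.09436.

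\bibitem[Liu01]{Liu01} H. Liu. {\it $*$-Trek II: $*_n$ operations, open Wilson lines and the Seiberg--Witten map}. Nuclear Physics B 614 (2001), 305--329. arXiv:hep-th/0011125.

\bibitem[MvM75]{MvM75} H. P. McKean, P. van Moerbeke. {\it The spectrum of Hill's equation}. Inventiones Mathematicae 30 (1975), 217--274.

\bibitem[Pol07]{Pol07} A. Polishchuk. {\it Lie symmetries of the Chow group of a Jacobian and the tautological subring}. Journal of Algebraic Geometry 16 (2007), 459--476.

\bibitem[Sch01]{Sch01} C. Schubert. {\it Perturbative quantum field theory in the string-inspired formalism}. Physics Reports 355 (2001), 73--234.

\end{thebibliography}

\end{document}
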